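# A short proof of the minimal list of inequalities for moment cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algorithm of Bulois, Denis and Ressayre rests on a theorem that lists, without redundancy, the inequalities of the moment cone of a representation. We give a short proof of this theorem in full, including birationality and irredundancy, with no geometric invariant theory. A lowest weight vector whose weight lies on a facet provides an explicit inverse of the map that has to be birational. Conversely, the denominator of this inverse provides enough lowest weight vectors to span a facet. The same two constructions reprove the multiplicity one theorem that the algorithm uses as a filter.

## 1. Introduction

### 1.1. The moment cone and its facets

Let $\mathbb V$ be a finite-dimensional representation of a complex connected reductive group $G$. The highest weights of the irreducible submodules of $\mathbb C[\mathbb V]$ form a finitely generated semigroup [Gr, §9]. They generate a polyhedral cone $\mathcal C(\mathbb V)$, the *moment cone*. The Horn, Kronecker and fermionic cones are examples.

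For cones coming from branching problems, Berenstein–Sjamaar [BS] found a finite list of inequalities. Belkale–Kumar [BK] shortened it for tensor products, and Ressayre [Re1] obtained minimal lists. Brion [Br] described the faces of moment polytopes that meet the open Weyl chamber. Vergne–Walter [VW] gave a possibly redundant list for $\mathcal C(\mathbb V)$.

### 1.2. Aim of the paper

We prove Theorem 1 of [BDR], which gives the minimal list for $\mathcal C(\mathbb V)$ and is the foundation of their algorithm. It is restated as Theorem 1 below. We also reprove their variant of the Belkale–Kumar–Ressayre theorem (Theorem 7 below).

**Existing proofs.** The two hard points in Theorem 1 are that a facet forces a certain map $\pi$ to be birational, and that each listed inequality defines a facet. Ressayre [Re1, Re2] treats such statements through the Hilbert–Mumford criterion, optimal destabilizing subgroups, variation of quotients and Luna's theorems. Paradan [Pa] obtains birationality from the Kirwan–Ness stratification. The Hessian computation of [VW] is more elementary, but it yields neither birationality nor irredundancy. The paper [BDR] quotes the theorem from another work, which I have not seen.

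### 1.3. Main contributions

Each hard point is settled by multiplying a rational eigenfunction of a Borel subgroup by a power of its denominator.

1. *From a facet to birationality.* The local structure theorem selects a point in the general orbit of a maximal unipotent subgroup. The coordinates of this point are rational eigenfunctions. Those whose weights lie on the wrong side of the facet must vanish, and this inverts $\pi$.
2. *From birationality to a facet.* The denominator of $\pi^{-1}$ has its weight on the supporting hyperplane. After multiplication by a power of it, every eigenfunction for the Levi subgroup extends to $\mathbb V$.

Besides finite generation, we use only textbook facts: highest weight theory, unique factorization, and the closedness of orbits of unipotent groups in affine varieties. The Harish-Chandra isomorphism appears once, in the proof of the classical Lemma 2.

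**Credits.** The closest earlier work is [Br]. As I remember it, Brion already applies the local structure theorem of [BLV] to an eigenvector whose weight lies on the face, and I claim no novelty for that idea. His results were strengthened to birationality in [Re2] by geometric invariant theory. The point here is that birationality can be read directly from the local structure, and that the converse is just as short.

The proof of Lemma 3 follows Knop [Kn]. The weight argument for the Jacobian comes from [BK], the proof that the inequalities are valid is that of [Re1, VW], and poles are cleared by powers of a section in [Re2]. Lemma 5(ii) reflects the divisors studied in [BKi]. Lemma 2 is usually deduced from [NM]. Our proof of it combines a maximum argument in the style of [NM] with the standard link between annihilators and moment maps [BB].

**Organization of the paper.** Section 2 states the theorem. Section 3 interprets the isotropy condition. Sections 4 and 5 contain the two constructions, and Section 6 concludes. Section 7 is an example. Section 8, on multiplicity one, is not needed for Theorem 1.

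## 2. The description of the moment cone

### 2.1. The statement

Let $T\subset B$ be a maximal torus and a Borel subgroup. Write $B=TU$, and let $B^-=TU^-$ be the opposite Borel subgroup. Let $W$, $\Phi^\pm$ and $\Delta$ be the Weyl group, the positive and negative roots, and the simple roots. Put $\Phi(w)=\Phi^+\cap w^{-1}\Phi^-$ and $\lambda^*=-w_0\lambda$. Choose a maximal compact subgroup $K$ in which $K\cap T$ is a maximal torus.

For a one-parameter subgroup $\xi\in X_*(T)$, let $\mathbb V^{\xi=l}$ be the subspace on which $\xi(t)$ acts by $t^l$. Set $\mathbb V^\xi=\mathbb V^{\xi=0}$ and $\mathbb V^{\xi\le0}=\bigoplus_{l\le0}\mathbb V^{\xi=l}$. The centralizers of $\xi$ are $G^\xi$ and $K^\xi$. For dominant $\tau$, let $W^{P(\tau)}$ be the set of shortest representatives of $W/W_{G^\tau}$.

**Theorem 1.** *Suppose that $\mathcal C(\mathbb V)$ spans $X(T)_{\mathbb Q}$. Let $\mathcal I$ be the set of pairs $(\tau,w)$, with $\tau\neq0$ dominant and indivisible and $w\in W^{P(\tau)}$, that satisfy the following conditions.*

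- **(A)** *The map $(w^{-1}U^-w\cap U)\times\mathbb V^{\tau\le0}\to\mathbb V$, $(u,y)\mapsto uy$, is birational.*
- **(B)** *For all $l>0$, $\dim\mathbb V^{\tau=l}=\sharp\{\beta\in\Phi(w):\langle\tau,\beta\rangle=l\}$.*
- **(C)** *The stabilizer in $\operatorname{Lie}(K^\tau)$ of a general point of $\mathbb V^\tau$ is a real line.*

*Then a dominant weight $\lambda$ lies in $\mathcal C(\mathbb V)$ if and only if $\langle w\tau,\lambda^*\rangle\le0$ for all $(\tau,w)\in\mathcal I$. Each of these inequalities defines a facet. More precisely, this gives a bijection from $\mathcal I$ onto the set of facets not contained in a wall of the dominant chamber.*

### 2.2. Semi-invariants

A *semi-invariant of weight $\mu\in X(T)$* is a nonzero $f\in\mathbb C[\mathbb V]$ such that
$$f(tuv)=\mu(t)f(v)\qquad(t\in T,\ u\in U^-).$$
Write $\mathbb V_f=\{f\neq0\}$, and let $\Gamma$ be the semigroup of weights of semi-invariants. Such an $f$ is a lowest weight vector in a copy of $V(\mu^*)$. Hence $\Gamma$ consists of dominant weights and generates the image of $\mathcal C(\mathbb V)$ under $\lambda\mapsto\lambda^*$.

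For $\alpha\in\Delta$, let $G_\alpha$ be the subgroup generated by the root subgroups $U_{\pm\alpha}$. Then $f$ is $G_\alpha$-invariant if and only if $\langle\alpha^\vee,\mu\rangle=0$. We call $\mu$ *regular* if $\langle\alpha^\vee,\mu\rangle>0$ for all $\alpha\in\Delta$. We also view $\mu$ in $\mathfrak g^*$, extending it by zero on the root spaces. If $\mu$ is regular, its stabilizer in $\mathfrak g$ is $\mathfrak t$.

### 2.3. Conjugation by $w$

The map $(\tau,w)\mapsto\xi=w\tau$, for $\tau$ dominant and $w\in W^{P(\tau)}$, is a bijection onto $X_*(T)$. Since $w$ preserves the signs of the roots of $G^\tau$,
$$w\Phi(w)=\{\beta\in\Phi^-:\langle\xi,\beta\rangle>0\}.$$
Let $N\subset U^-$ be the subgroup with these roots. After conjugation by a representative of $w$ in $K$, the three conditions read:

- **(A)** $\pi:N\times\mathbb V^{\xi\le0}\to\mathbb V$, $(u,y)\mapsto uy$, is birational;
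- **(B)** $\operatorname{Lie}(N)$ and $\mathbb V/\mathbb V^{\xi\le0}$ are isomorphic $\xi(\mathbb C^*)$-modules;
- **(C)** the general stabilizer of $\operatorname{Lie}(K^\xi)$ on $\mathbb V^\xi$ is a real line.

From now on we work with $\xi$. Let $U'$ be the group of those $u\in U^-$ for which $\xi(t)u\xi(t)^{-1}$ converges as $t\to\infty$. It stabilizes $\mathbb V^{\xi\le0}$. Its roots are the negative roots that are not roots of $N$, so multiplication $N\times U'\to U^-$ is an isomorphism of varieties.

For $y\in\mathbb V^{\xi\le0}$, let $y_0=\lim_{t\to\infty}\xi(t)y$ be its projection to $\mathbb V^\xi$. Let $f$ be a polynomial on $\mathbb V^{\xi\le0}$ with $f(ty)=\mu(t)f(y)$ for $t\in T$. Then $f(y_0)=\lim_{t\to\infty}t^{\langle\xi,\mu\rangle}f(y)$, and therefore
$$f\ne0\ \Longrightarrow\ \langle\xi,\mu\rangle\le0,\tag{1}$$
$$\langle\xi,\mu\rangle=0\ \Longrightarrow\ f(y)=f(y_0)\text{ for all }y,\tag{2}$$
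$$f|_{\mathbb V^\xi}\neq0\ \Longrightarrow\ \langle\xi,\mu\rangle=0.\tag{3}$$

## 3. Step 0: Compact stabilizers

The following lemma holds for every pair $(G,\mathbb V)$. It is well known, and we prove it for completeness.

**Lemma 2.** *$\Gamma$ spans $X(T)_{\mathbb Q}$ if and only if some point of $\mathbb V$ has trivial stabilizer in $\mathfrak k=\operatorname{Lie}(K)$.*

*Proof.* Take a $K$-invariant Hermitian product, linear in the first variable. Define a $K$-equivariant map $\Psi:\mathbb V\to\mathfrak g^*$ by $\Psi(v)(X)=(Xv,v)$.

Suppose that the weights $\mu_i$ of semi-invariants $f_1,\dots,f_r$ span. Then $f=\prod f_i$ has regular weight $\mu$. Let $x$ maximize $|f(v)|^2e^{-\|v\|^2}$. Then $f(x)\neq0$, and differentiation gives $df_x(y)/f(x)=(y,x)$ for all $y$. Taking $y=Xx$ shows that $\Psi(x)$ agrees with $\mu$ on $\mathfrak b^-$. In particular it vanishes on $\mathfrak u^-$, hence on $\mathfrak u$ by taking adjoints. So $\Psi(x)=\mu$, and any $X\in\mathfrak k$ with $Xx=0$ lies in $\mathfrak t$. Since $f_i(x)\ne0$, we get $\mu_i(X)=0$ for all $i$. Thus $X=0$.

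Suppose now that some $\eta\ne0$ is orthogonal to all highest weights of $\mathbb C[\mathbb V]$. Let $\rho$ be the half-sum of the positive roots. By the Harish-Chandra isomorphism [Hu, §23.3], some nonzero central element $z$ of the enveloping algebra acts on each $V(\lambda)$ by the scalar
$$\prod_{w\in W}\langle\eta,\,w(\lambda+\rho)-\rho\rangle .$$
The factor $w=e$ shows that $z$ acts on $\mathbb C[\mathbb V]$ as the zero differential operator.

Let $P\in S^d\mathfrak g$ be the leading term of $z$, a nonzero polynomial on $\mathfrak g^*$. The symbol of order $d$ of this operator at $(v,\ell)\in\mathbb V\times\mathbb V^*$ is $\pm P(X\mapsto\ell(Xv))$. Taking $\ell=(\cdot,v)$ gives $P\circ\Psi=0$. Hence $\Psi$, as a map to the real form $\operatorname{Hom}_{\mathbb R}(i\mathfrak k,\mathbb R)$ of $\mathfrak g^*$, is nowhere a submersion. For $X\in i\mathfrak k$ we have $d\Psi_v(y)(X)=2\operatorname{Re}(y,Xv)$. So every $v$ is killed by a nonzero element of $i\mathfrak k$, hence by one of $\mathfrak k$. ∎

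Let $\Gamma_\xi\subset\xi^\perp$ be the semigroup of weights of semi-invariants for $G^\xi$ acting on $\mathbb V^\xi$, relative to $B^-\cap G^\xi$. For $\xi\ne0$, apply Lemma 2 to $G^\xi/\xi(\mathbb C^*)$ acting on $\mathbb V^\xi$. The general dimension of the stabilizers is the minimal one, so
$$\text{(C) holds}\iff\Gamma_\xi\text{ spans }\xi^\perp.\tag{4}$$

## 4. Step 1: From a facet to a birational map

### 4.1. Mathematical background

We need the simplest case of the local structure theorem.

**Lemma 3.** *Let $f$ be a semi-invariant of regular weight $\mu$. There is a morphism $\gamma:\mathbb V_f\to U^-$ such that*
$$\gamma(uv)=u\gamma(v),\qquad\gamma(tv)=t\gamma(v)t^{-1}\qquad(u\in U^-,\ t\in T).$$

*Proof.* Define $\varphi:\mathbb V_f\to\mathfrak g^*$ by $\varphi(v)(X)=df_v(Xv)/f(v)$. Since $f$ is semi-invariant, $\varphi$ is $B^-$-equivariant and takes its values in the affine space
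$$A=\{\psi\in\mathfrak g^*:\psi|_{\mathfrak b^-}=\mu|_{\mathfrak b^-}\},$$
of dimension $\dim U^-$. The point $\mu\in A$ is fixed by $T$ and has trivial stabilizer in $U^-$. Its $U^-$-orbit is closed because $U^-$ is unipotent. So $u\mapsto u\cdot\mu$ is an isomorphism $U^-\to A$. Define $\gamma$ by $\varphi(v)=\gamma(v)\cdot\mu$. ∎

### 4.2. Application: the inverse of $\pi$

**Proposition 4.** *Suppose that $\langle\xi,\cdot\rangle\le0$ on $\Gamma$. Let $f$ be a semi-invariant of regular weight $\mu\in\xi^\perp$. Then $\pi$ is an isomorphism over $\mathbb V_f$, and $\xi$ satisfies (A) and (B).*

*Proof.* The morphism $s:\mathbb V_f\to\mathbb V$, $s(v)=\gamma(v)^{-1}v$, is $U^-$-invariant and $T$-equivariant. Let $\ell$ be a linear form with $\ell(tv)=\chi(t)\ell(v)$ for $t\in T$. For large $k$, the function $f^k\cdot(\ell\circ s)$ is a polynomial. It is either zero or a semi-invariant of weight $k\mu+\chi$. If $\langle\xi,\chi\rangle>0$, this weight is not in $\Gamma$, so $\ell\circ s=0$. Hence
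$$s(v)\in\mathbb V^{\xi\le0}\qquad\text{for all }v\in\mathbb V_f.\tag{5}$$

Now let $y\in\mathbb V^{\xi\le0}\cap\mathbb V_f$. By (2), $y_0\in\mathbb V_f$. So $\xi(t)\gamma(y)\xi(t)^{-1}=\gamma(\xi(t)y)$ converges to $\gamma(y_0)$ as $t\to\infty$. Hence
$$\gamma(y)\in U'\qquad\text{for all }y\in\mathbb V^{\xi\le0}\cap\mathbb V_f.\tag{6}$$

Write $\gamma(v)=a(v)a'(v)$ with $a(v)\in N$ and $a'(v)\in U'$, and set
$$\sigma(v)=\bigl(a(v),\ a(v)^{-1}v\bigr).$$
By (5), $a(v)^{-1}v=a'(v)s(v)$ lies in $\mathbb V^{\xi\le0}$. So $\sigma$ maps $\mathbb V_f$ to the source of $\pi$, and $\pi\circ\sigma=\mathrm{id}$. If $\pi(u,y)\in\mathbb V_f$, then $y\in\mathbb V_f$ and $\gamma(uy)=u\gamma(y)$. By (6), $a(uy)=u$, that is, $\sigma(uy)=(u,y)$. Thus $\pi$ is an isomorphism over $\mathbb V_f$, and (A) holds.

By (5) and (2), there is a point $x\in\mathbb V^\xi\cap\mathbb V_f$. The tangent map of $\pi$ at $(e,x)$ is invertible. So $X\mapsto Xx$ is an isomorphism $\operatorname{Lie}(N)\to\mathbb V/\mathbb V^{\xi\le0}$. It commutes with $\xi$, which gives (B). ∎

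## 5. Step 2: From a birational map to a facet

In this section $\xi$ satisfies (A) and (B), and $\sigma$ denotes the rational inverse of $\pi$.

### 5.1. The denominator of the inverse

Identify $N\times\mathbb V^{\xi\le0}$ with $B^-\times_{TU'}\mathbb V^{\xi\le0}$. Then $\pi$ is $B^-$-equivariant for the action
$$b\cdot(u,y)=(u_1,b'y),\qquad\text{where }bu=u_1b',\ u_1\in N,\ b'\in TU'.\tag{7}$$

The target of $\sigma$ is an affine space. So the domain of definition of $\sigma$ is $\mathbb V_h$, where $h$ is the product of the distinct irreducible factors of the denominators of its coordinates, written in lowest terms. Over $\mathbb V_h$, the map $\pi$ is an isomorphism. By equivariance, $\mathbb V_h$ is $B^-$-stable. Hence $h$ is a semi-invariant, and we denote its weight by $\mu_h$.

**Lemma 5.**

*(i) The polynomial $h$ is not identically zero on $\mathbb V^\xi$. In particular, $\langle\xi,\mu_h\rangle=0$.*

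*(ii) If $\alpha\in\Delta$ and $\langle\xi,\alpha\rangle<0$, then $\langle\alpha^\vee,\mu_h\rangle>0$.*

*Proof.* (i) In fixed bases, the Jacobian of $\pi$ at $(e,y)$ is
$$J(y)=\det\bigl(\operatorname{Lie}(N)\to\mathbb V/\mathbb V^{\xi\le0},\ X\mapsto Xy\bigr).$$
It is a nonzero polynomial, since $\pi$ is birational and $N$-equivariant. For $b\in B^-\cap G^\xi$ we have $J(by)=\chi_J(b)J(y)$, where $\chi_J$ is the sum of the weights of $\mathbb V/\mathbb V^{\xi\le0}$ minus the sum of those of $\operatorname{Lie}(N)$. By (B), $\langle\xi,\chi_J\rangle=0$. So $J(y)=J(y_0)$ by (2), and $J(x)\neq0$ for some $x\in\mathbb V^\xi$.

By the inverse function theorem, $\sigma$ extends holomorphically to a neighbourhood of $x$. Let $f_1/f_2$ be a coordinate of $\sigma$ in lowest terms. If $f_2(x)=0$, then $f_1$ vanishes on the hypersurface $\{f_2=0\}$ near $x$, which contradicts coprimality. Hence $h(x)\neq0$, and (3) gives $\langle\xi,\mu_h\rangle=0$.

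(ii) Otherwise $h$ is $G_\alpha$-invariant, so $G_\alpha x\subset\mathbb V_h$. The first component of $\sigma(gx)$ then defines a morphism $G_\alpha\to N$. We have $U_{-\alpha}\subset N$, and $B\cap G_\alpha$ stabilizes $\mathbb V^{\xi\le0}$. So on the dense subset $U_{-\alpha}(B\cap G_\alpha)$ this morphism is $ub\mapsto u$. It therefore induces a nonconstant morphism from $G_\alpha/(B\cap G_\alpha)\simeq\mathbb P^1$ to the affine space $N$, which is impossible. ∎

### 5.2. Application: extension of semi-invariants

**Proposition 6.** *We have $\langle\xi,\cdot\rangle\le0$ on $\Gamma$. Moreover, $\Gamma\cap\xi^\perp$ and $\Gamma_\xi$ span the same subspace.*

*Proof.* Let $f$ be a semi-invariant of weight $\mu$. It is $N$-invariant and $\pi$ is dominant, so $f$ is nonzero on $\mathbb V^{\xi\le0}$. By (1), $\langle\xi,\mu\rangle\le0$. If equality holds, then $f|_{\mathbb V^\xi}\neq0$ by (2). Thus $\Gamma\cap\xi^\perp\subset\Gamma_\xi$.

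Conversely, let $q$ be a semi-invariant on $\mathbb V^\xi$ of weight $\nu\in\Gamma_\xi$. Define a regular function $\tilde q$ on $\mathbb V_h$ by
$$\tilde q(v)=q(y_0),\qquad\text{where }\sigma(v)=(u,y).\tag{8}$$
In (7), we have $(b'y)_0=b'_0y_0$, where $b'_0=\lim_{t\to\infty}\xi(t)b'\xi(t)^{-1}$ lies in $B^-\cap G^\xi$ and has the same $T$-component as $b$. Hence $\tilde q(bv)=\nu(b)\tilde q(v)$ for $b\in B^-$.

For large $k$, the function $h^k\tilde q$ is a semi-invariant on $\mathbb V$. By Lemma 5(i), its weight $k\mu_h+\nu$ and the weight $\mu_h$ both lie in $\Gamma\cap\xi^\perp$. So $\nu$ lies in the span of $\Gamma\cap\xi^\perp$. ∎

## 6. Step 3: Proof of Theorem 1

The linear involution $\lambda\mapsto\lambda^*$ preserves the dominant chamber. So we may work with the full-dimensional cone $\mathcal C'$ generated by $\Gamma$.

Let $\xi\ne0$ be indivisible and satisfy (A), (B) and (C). By Proposition 6 and (4), the inequality $\langle\xi,\cdot\rangle\le0$ holds on $\mathcal C'$ and defines a face that spans $\xi^\perp$. This face is a facet, and $\xi$ is its unique indivisible outer normal. If it lay in the wall of $\alpha\in\Delta$, then $\xi$ would be a negative multiple of $\alpha^\vee$. The two parts of Lemma 5 would then contradict each other.

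Conversely, let $\mathcal F$ be a facet contained in no wall, and let $\xi$ be its indivisible outer normal. The cone $\mathcal F$ is generated by $\Gamma\cap\xi^\perp$. For each $\alpha\in\Delta$, choose an element of $\Gamma\cap\xi^\perp$ that is not orthogonal to $\alpha^\vee$. The sum of these elements is regular, so Proposition 4 gives (A) and (B). Then Proposition 6 shows that $\Gamma_\xi$ spans $\xi^\perp$, and (4) gives (C).

This proves the bijection. Finally, $\mathcal C'$ is cut out by the inequalities of its facets. A facet contained in a wall gives an inequality that every dominant weight satisfies. So, within the dominant chamber, the inequalities indexed by $\mathcal I$ suffice. ∎

## 7. An example

Let $G=\mathrm{SL}_2^3\times\mathbb C^*$ act on $\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^2$. The coordinates $v_{\epsilon_1\epsilon_2\epsilon_3}$, with $\epsilon_i=\pm1$, have weights $(\epsilon_1,\epsilon_2,\epsilon_3;1)$. Consider the polygon inequality of [HSS]:
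$$\langle\xi,(a_1,a_2,a_3;d)\rangle=-a_1+a_2+a_3-d\le0.$$
The semi-invariant $f=v_{+++}$ has regular weight $(1,1,1;1)\in\xi^\perp$. The point $s(v)$ is obtained by Gaussian elimination with pivot $v_{+++}$. It is the point of $U^-v$ at which $v_{-++}$, $v_{+-+}$ and $v_{++-}$ vanish.

Here $\mathbb V^{\xi\le0}=\{v_{-++}=0\}$, in agreement with (5). The group $N$ is the lower unipotent subgroup of the first factor, and $a(v)$ has off-diagonal entry $v_{-++}/v_{+++}$. So $h=v_{+++}$.

## 8. The Belkale–Kumar–Ressayre theorem

### 8.1. A statement

Let $\tau$ be dominant and $w\in W^{P(\tau)}$. Let $\chi_{\det}$ be the sum of the weights of $\mathbb V/\mathbb V^{\tau\le0}$, counted with multiplicity, minus the sum of the roots in $\Phi(w)$.

**Theorem 7.** *Suppose that $\mathbb C[\mathbb V]^G=\mathbb C$ and that $(\tau,w)$ satisfies (A) and (B). Then, for every $n\ge1$, there is exactly one $(B^-\cap G^\tau)$-semi-invariant of weight $n\chi_{\det}$ on $\mathbb V^\tau$, up to a scalar.*

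This is the variant of [BKR] proved in [BDR] under the stronger hypothesis $\mathbb C[\mathbb V]^T=\mathbb C$. The element $\bar w$ appearing there is trivial, because $w$ is a shortest representative. That proof compactifies $\pi$ by a Schubert variety and studies its ramification along the boundary. We need neither step.

### 8.2. Proof

We first weaken the regularity hypothesis of Step 1. Set $\Delta_\xi=\{\alpha\in\Delta:\langle\xi,\alpha\rangle<0\}$.

**Lemma 8.** *Proposition 4 remains true if regularity is replaced by the condition $\langle\alpha^\vee,\mu\rangle>0$ for all $\alpha\in\Delta_\xi$.*

*Proof.* Let $M\supset T$ be the Levi subgroup whose roots are those orthogonal to $\mu$. Let $R\subset U^-$ be the unipotent radical of $Q=MB^-$. By hypothesis, $\xi$ is dominant for $M$, so $N\subset R$.

The polynomial $f$ is a $Q$-eigenvector, and the stabilizer of $\mu\in\mathfrak g^*$ is $M$. The proof of Lemma 3 therefore applies with $(Q,M,R)$ in place of $(B^-,T,U^-)$. It gives $\gamma:\mathbb V_f\to R$, equivariant for translation by $R$ and for conjugation by $M$. Then $s(v)=\gamma(v)^{-1}v$ is $R$-invariant and $M$-equivariant.

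The span $E$ of the image of $s$ is an $M$-module. For each highest weight $\chi$ of $E$, there is a nonzero $(U^-\cap M)$-invariant linear form $\ell$ on $E$ with $\ell(tv)=\chi(t)\ell(v)$. For large $k$, the function $f^k\cdot(\ell\circ s)$ is a semi-invariant of weight $k\mu+\chi$. So $\langle\xi,\chi\rangle\le0$. Since $\xi$ is dominant for $M$, the same inequality holds for every weight of $E$. This is (5), and the rest of the proof of Proposition 4 is unchanged. ∎

*Proof of Theorem 7.* Conjugate by $w$ and keep the notation of Section 5. Since $\chi_J=w\chi_{\det}$, the restriction of $J^n$ to $\mathbb V^\xi$ is a semi-invariant of the required weight. Let $q$ be another one. With the notation (8), set $F=\tilde q/\tilde J^{\,n}$. This function is $B^-$-invariant. It is regular on $\mathbb V_h$, because the Jacobian of $\pi$ does not vanish over $\mathbb V_h$.

*Claim. For $\alpha\in\Delta_\xi$, the rational function $F$ is $G_\alpha$-invariant.*

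Let $y\in\mathbb V^{\xi\le0}\cap\mathbb V_h$ and $u\in U_\alpha$. Then $uy\in\mathbb V^{\xi\le0}$ and $(uy)_0=y_0$, so $h(uy)=h(y)$ and $F(uy)=F(y)$. The set $B^-U_\alpha$ is dense in the parabolic subgroup $B^-G_\alpha$. Hence $F(py)=F(y)$ whenever $p\in B^-G_\alpha$ and $py\in\mathbb V_h$. Every point of $\mathbb V_h$ is an $N$-translate of such a $y$, and the claim follows.

Let $h'$ be the product of the distinct irreducible factors of the denominator of $F$. Then $h=h'f$ with $h'$ and $f$ coprime. Both are semi-invariants, since the polar locus of $F$ is $B^-$-stable. By the claim, $h'$ is an eigenvector of $G_\alpha$ for $\alpha\in\Delta_\xi$, hence is $G_\alpha$-invariant. By Lemma 5(ii), the weight $\mu$ of $f$ therefore satisfies
$$\langle\alpha^\vee,\mu\rangle=\langle\alpha^\vee,\mu_h\rangle>0\qquad(\alpha\in\Delta_\xi).$$
Also $f|_{\mathbb V^\xi}\ne0$ by Lemma 5(i), so $\langle\xi,\mu\rangle=0$ by (3).

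By Proposition 6 and Lemma 8, $\sigma$ is defined on $\mathbb V_f$. Thus $\mathbb V_f\subset\mathbb V_h$, which forces $h'$ to be constant. So $F$ is a $B^-$-invariant polynomial. It is then $G$-invariant, hence constant, and $q$ is a multiple of $J^n$. ∎
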